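\documentclass[leqno]{amsart}
\usepackage{amssymb,mathtools,tikz,enumitem}
\numberwithin{equation}{section}

\newtheorem{bigtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newlist{thmenum}{enumerate}{1}
\setlist[thmenum]{label=(\alph*)}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\slg}{\operatorname{SL}_2(\mathbb{C})}
\newcommand{\qfunc}{\mathcal{Z}_N^{\psi}}
\newcommand{\qinv}{\mathrm{Z}_N^{\psi}}
\newcommand{\U}{\mathcal{U}_\omega}
\newcommand{\lN}{\mathrm{N}}
\newcommand{\lW}{\mathrm{W}}
\newcommand{\lS}{\mathrm{S}}
\newcommand{\lE}{\mathrm{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\pft}{\widetilde{\varphi}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\dlog}{d\log}
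\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\title[Invariance of the quantized Chern--Simons state sum]{A short proof that the quantized $\operatorname{SL}_2(\mathbb{C})$ Chern--Simons state sum is a tangle invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McPhail-Snyder defined a state sum $\qfunc$ for tangle diagrams colored by an $\slg$ representation and proved that it is an isotopy invariant, with no root-of-unity indeterminacy. We give a short, self-contained proof. The main point is that the logarithmic differential of the determinant of the braiding is a sum of four terms, one for each segment at the crossing, so it cancels out of the braid relation. The proof uses no universal $R$-matrix, no triangulation or five-term relation, and no comparison with the colored Jones polynomial.
\end{abstract}

\maketitle
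\tableofcontents

\section{Introduction}

Let $T$ be an oriented framed tangle and $\rho$ an $\slg$ representation of the fundamental group of its complement. Kashaev and Reshetikhin \cite{KR05} explained how quantum $\mathfrak{sl}_2$ at a root of unity leads to invariants of the pair $(T,\rho)$. The link invariants constructed in this way in \cite{BGPR} are defined up to a root of unity. Using the explicit braiding of \cite{MR}, McPhail-Snyder \cite{M25} obtained invariants $\qfunc$, one for each $N\ge 2$, that have no such ambiguity. Our purpose is to give a simpler proof of his theorem.

\subsection{The braid relation}

The definition of $\qfunc$ is concrete: each crossing of a diagram carries a tensor $R$ built from four quantum dilogarithms, and these tensors are contracted. The difficulty is the third Reidemeister move. The proof in \cite[Section 9.4]{M25} has four ingredients.
\begin{enumerate}
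\item The automorphism induced by the universal $R$-matrix \cite{KR04}, transferred to a Weyl algebra in \cite{MR}, shows that the two sides of the move differ by a scalar $\Upsilon$.
\item A determinant formula from \cite{MR} relates $\det R$ to the classical Chern--Simons invariant of an ideal octahedron.
\item The classical invariant respects the move. This is shown with flattened triangulations, $3$--$2$ moves, and the lifted five-term relation \cite{Neu}. It follows that $\Upsilon$ is constant.
\item At one degenerate coloring, a $q$-series computation identifies $R$ with the $R$-matrix of the colored Jones polynomial. Hence $\Upsilon=1$.
\end{enumerate}

\subsection{Overview of the proof}

We also show in turn that $\Upsilon$ is a scalar, that it is constant, and that it equals $1$. Each step comes directly from the formula for $R$.

For the first step, the recurrence of the quantum dilogarithm gives a few commutation relations for $R$. They show that the ratio of the two sides acts trivially on the first and third strands. It is then a module endomorphism of the middle strand, hence a scalar.

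For the second step, $\det R$ reduces to a Vandermonde determinant. Differentiating it gives
\begin{equation}\label{eq:intro}
\dlog\det R=N(\theta_3+\theta_4-\theta_1-\theta_2).
\end{equation}
Here $\theta_s$ is an explicit $1$-form on the space of colorings that involves only the data of segment $s$. Segments $1,2$ enter the crossing and segments $3,4$ leave it. In a braid the internal segments cancel from the sum of these expressions, so $d\Upsilon=0$. This replaces the classical Chern--Simons theory in the original proof.

For the third step we take the trivial representation and decorate the three strands with three different lines. No crossing is then degenerate, and every $R$ fixes the constant function $1$.

Two further simplifications concern the rest of the argument. An isotopy can pass through diagrams on which the state sum is undefined, and we handle these by continuity instead of by stabilization moves. We also prove absolute simplicity of the modules in a few lines, with no division into cases.

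\subsection{Results}

We prove the main theorem of \cite{M25} and its consequence for links, for all $N\ge2$ and all admissible colorings, including geometrically degenerate ones. Theorem~\ref{thm:tangles} says that $\qfunc$ is a functorial invariant of colored framed tangles and gives its dependence on log-meridians and framings. Theorem~\ref{thm:links} says that the associated link invariant is gauge invariant and holomorphic. These are Theorems 1 and 2 of \cite{M25}, with two exponents corrected as explained in Remark~\ref{rem:corrections}. We do not revisit the comparisons made there with the classical Chern--Simons invariant, the Reidemeister torsion, and the Kashaev and Akutsu--Deguchi--Ohtsuki invariants.

We use the definitions of \cite{M25,MR} but none of their results. Apart from elementary topology and complex analysis, the outside inputs are Reidemeister's theorem, the graphical calculus of pivotal categories, and the functional equation of Faddeev's quantum dilogarithm. Each is stated where it is needed.

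\subsection{Related work}

Controlling the scalar in a Yang--Baxter equation by determinants is an old idea. It appears for the chiral Potts model in \cite{MaS} and for holonomy braidings in \cite{BGPR}. Its combination with connectedness and evaluation at one point is used in \cite{M21,MR,M25}. The commutation relations of Lemma~\ref{lem:relations} are among those that define the braiding in \cite{KR04,MR}; we read them off from the kernel. The pole count in Lemma~\ref{lem:defined} follows \cite{MR,M25}. Proving gauge invariance by dragging a strand across the diagram comes from \cite{BGPR,M25}. Lemma~\ref{lem:generic} is in \cite{M26a}, and Lemmas~\ref{lem:shapes} and~\ref{lem:inverse}, the kink computation, and the topological fact about cut links all have counterparts in \cite{M25}. We include their proofs.

Equation \eqref{eq:intro} is a relative of the Schl\"afli formula and of the variation formula of Neumann and Zagier \cite{NZ}. It expresses the familiar principle that the classical limit of an $R$-matrix generates a canonical transformation; see \cite{BS}.

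More recently McPhail-Snyder \cite{M26b} gave a simpler proof of the Fourier transform behind ingredient (4). It rests on an exact cyclic pentagon identity, which he deduces from the classical five-term relation by determinants. He proves the five-term relation by differentiating the dilogarithm. We use the same derivative, but apply it to a whole crossing, so that neither identity is needed.

\subsection*{Plan of the paper}
\begin{description}
\item[Section~\ref{sec:tangles}] Colored diagrams, their coordinates, and longitudes.
\item[Section~\ref{sec:invariant}] The definition of $\qfunc$, and the proofs of both theorems assuming the local moves.
\item[Section~\ref{sec:moves}] The local moves.
\item[Appendix~\ref{sec:dilog}] The facts about the quantum dilogarithm that we need.
\end{description}

\subsection*{Conventions}
We fix $N\ge2$ and write $\ii=\sqrt{-1}$ and $\omega^x=e^{2\pi\ii x/N}$. Diagrams are oriented, carry the blackboard framing, and run from left to right. Tensor factors are listed from top to bottom. Linear maps are composed in the usual order. We use repeatedly that the complement of a proper analytic subset of a connected complex manifold is dense and connected.

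\section{Tangles, colorings, and coordinates}\label{sec:tangles}

This section recalls the colorings of \cite{M25} and establishes three elementary facts about their coordinates.

\subsection{Colored diagrams}

A \emph{segment} of a diagram is an edge of its underlying planar graph. A \emph{region} is a component of the complement of that graph. The symbols $\uparrow$ and $\downarrow$ refer to the regions on the left and right of an oriented segment.

\begin{definition}
A \emph{color} is a triple $(g,[v],\mu)$, where $g\in\slg$, $\mu\in\CC$, and $[v]$ is the line spanned by a nonzero row vector satisfying
\[
vg=m^{-1}v,\qquad m=e^{2\pi\ii\mu}.
\]
A \emph{coloring} of a diagram assigns a color to each segment and a nonzero column vector $u$ to each region, subject to the following rules. Across a segment, $u^\downarrow=gu^\uparrow$. A strand keeps its color when it passes over a crossing. When it passes under a strand with matrix $h$ at a crossing of sign $\epsilon$, its color changes by
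\begin{equation}\label{eq:transport}
g\mapsto h^{-\epsilon}gh^{\epsilon},\qquad v\mapsto vh^{\epsilon},\qquad \mu\mapsto\mu.
\end{equation}
\end{definition}

For fixed $([v],\mu)$ the possible matrices $g$ form an affine line. Thus the set $\mathsf{Q}$ of colors is a connected complex manifold.

The pairs $(g,[v])$ describe a decorated representation $\rho$ in the Wirtinger presentation, and the numbers $\mu$ are its \emph{log-meridians}. The vector $u$ in the top region is arbitrary and determines the others. We therefore denote a coloring by $(\rho,u,\mu)$. Two colored diagrams are \emph{isotopic} if their top vectors agree and some isotopy of the underlying tangles carries one pair $(\rho,\mu)$ to the other.

Put $\e=(0,1)^{\mathsf T}$. To a region $j$ and a segment $s$ we attach the numbers
\[
a_j=\det(u_j,\e),\qquad A_s=\frac{a_s^\downarrow}{a_s^\uparrow},\qquad b_s=-\frac{v_s\e}{v_su_s^\uparrow}.
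\]
The coloring is \emph{admissible} if all $a_j$, $v_s\e$ and $v_su_s^\uparrow$ are nonzero. For $h\in\slg$, let $\rho^h$ be the result of replacing every $(g,[v])$ by $(h^{-1}gh,[vh])$.

\begin{lemma}\label{lem:generic}
For any coloring $(\rho,u,\mu)$, the set of $(h,u')\in\slg\times\CC^2$ for which $(\rho^h,u',\mu)$ is admissible is open, dense, and connected.
\end{lemma}

\begin{proof}
The finitely many quantities that must be nonzero have the form $\det(h^{-1}\gamma hu',\e)$, $vh\e$, or $v\gamma hu'$, with $\gamma\in\slg$ and $v\neq0$ fixed. None of these polynomials vanishes identically.
\end{proof}

\subsection{Shapes at a crossing}

We label the segments and regions at a positive crossing as follows.
\[
\begin{tikzpicture}[line width=1,scale=1.3]
\draw[->] (0,0) node[left]{$2$} to[out=0,in=180] (2,1) node[right]{$4$};
\draw[white,line width=8] (0,1) to[out=0,in=180] (2,0);
\draw[->] (0,1) node[left]{$1$} to[out=0,in=180] (2,0) node[right]{$3$};
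\node at (1,1.05) {$\lN$}; \node at (0.2,0.5) {$\lW$};
\node at (1,-0.05) {$\lS$}; \node at (1.8,0.5) {$\lE$};
\end{tikzpicture}
\]
The over-strand runs from $1$ to $3$. We take $v_3=v_1$ and $v_4=v_2g_1$, and we have $\mu_3=\mu_1$ and $\mu_4=\mu_2$. Choose $\beta_s$ with $e^{2\pi\ii\beta_s}=b_s$ and set
\begin{equation}\label{eq:zeta}
\begin{aligned}
\zeta_\lN&=\beta_4-\beta_1, & \zeta_\lW&=\beta_2-\beta_1-\mu_1,\\
\zeta_\lS&=\beta_2-\beta_3+\mu_2-\mu_1, & \zeta_\lE&=\beta_4-\beta_3+\mu_2.
\end{aligned}
\end{equation}
Then $\zeta_\lN+\zeta_\lS=\zeta_\lW+\zeta_\lE$. The \emph{shapes} are $z_j=e^{2\pi\ii\zeta_j}$. The crossing is \emph{pinched} if $[v_1]=[v_2]$.

\begin{lemma}\label{lem:shapes}
There is a holomorphic function $\kappa$ on the admissible colorings of a positive crossing, vanishing exactly at the pinched ones, such that
\[
1-z_\lN=\kappa a_\lN,\quad 1-z_\lW=\frac{\kappa a_\lW}{m_1},\quad 1-z_\lS=\frac{\kappa m_2a_\lS}{m_1},\quad 1-z_\lE=\kappa m_2a_\lE.
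\]
\end{lemma}

\begin{proof}
Let $v'=v_4$ for $j=\lN,\lE$ and $v'=v_2$ for $j=\lW,\lS$. Since $vu^\downarrow=m^{-1}vu^\uparrow$ on every segment, in all four cases
\[
z_j=\frac{(v'\e)(v_1u_j)}{(v_1\e)(v'u_j)},\qquad\text{so}\qquad 1-z_j=\frac{\det(v',v_1)\,a_j}{(v_1\e)(v'u_j)}.
\]
Now $\det(v_4,v_1)=m_1\det(v_2,v_1)$ and $v_4u_\lN=v_2u_\lW=m_2v_2u_\lS=m_2v_4u_\lE$. The lemma follows with $\kappa=\det(v_4,v_1)/\bigl((v_1\e)(v_4u_\lN)\bigr)$.
\end{proof}

\subsection{Longitudes}

Suppose a strand passes through a crossing from segment $s$ to segment $s'$. The \emph{weight} of this passage is $(a_{s'}^\downarrow/a_s^\downarrow)(b_{s'}/b_s)^{\pm1}$, with exponent $+1$ for an overpass and $-1$ for an underpass. The \emph{squared longitude} $\ell_i^2$ is the product of the weights along the $i$th component. For a segment with a chosen vector $v_s$, define
\[
\tau_s=\frac{a_s^\downarrow}{(v_s\e)(v_su_s^\uparrow)}.
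\]

\begin{lemma}\label{lem:tau}
Transport $v$ along the strand, leaving it fixed at overpasses and applying \eqref{eq:transport} at underpasses. Then the weight of a passage is $\tau_{s'}/\tau_s$.
\end{lemma}

\begin{proof}
We have $\tau=-a^\downarrow b/(v\e)^2=-a^\downarrow b^{-1}/(vu^\uparrow)^2$. An overpass preserves $v\e$ and an underpass preserves $vu^\uparrow$.
\end{proof}

Transport around a closed component applies the holonomy of its framed longitude. It sends $v$ to $\ell^{-1}v$, where $\ell$ is the distinguished eigenvalue of that longitude, and so it multiplies $\tau$ by $\ell^2$. Thus $\ell_i^2$ is the square of this eigenvalue.

\section{The quantum invariant}\label{sec:invariant}

We now recall the values of $\qfunc$ on points and crossings and check that they are well defined. We then prove the two theorems from a list of local moves, which is verified in Section~\ref{sec:moves}.

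\subsection{Points}

Let $\U$ be the Hopf algebra generated by $K^{\pm1},E,F$ with
\begin{gather*}
KE=\omega EK,\qquad KF=\omega^{-1}FK,\qquad [E,F]=(1-\omega^{-1})(K-K^{-1}),\\
\Delta K=K\otimes K,\qquad \Delta E=E\otimes K+1\otimes E,\qquad \Delta F=F\otimes1+K^{-1}\otimes F.
\end{gather*}
Our $E$ is $\omega^{-1/2}$ times the generator used in \cite{M25}.

A segment with parameters $(A,b,\mu)$ is assigned the $N$-dimensional space $V$ of functions $f$ on $\{\beta: e^{2\pi\ii\beta}=b\}$ satisfying $f(\beta+N)=Af(\beta)$. Define operators on $V$ by
\[
(xf)(\beta)=f(\beta+1),\qquad (yf)(\beta)=\omega^\beta f(\beta),\qquad \eta=\omega^\mu y.
\]
Then $xy=\omega yx$, and $\U$ acts by
\[
K=x,\qquad E=\eta-yx,\qquad F=y^{-1}-\eta^{-1}x^{-1}.
\]

\begin{lemma}\label{lem:schur}
A linear operator on $V$ is a scalar if it commutes with both members of one of the pairs $(y,E)$, $(y,F)$, $(x,E)$.
\end{lemma}

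\begin{proof}
In the first two cases the operator commutes with $x$ and $y$, so it suffices to treat the third. The functions $f_\alpha(\beta)=\omega^{\alpha\beta}$ with $e^{2\pi\ii\alpha}=A$ span $N$ eigenlines of $x$ with distinct eigenvalues $\omega^\alpha$. Our operator acts by a scalar on each line. Since $Ef_\alpha=(\omega^\mu-\omega^\alpha)f_{\alpha+1}$, the operator $E$ links these lines in a cycle with at most one broken link. Hence the scalars agree.
\end{proof}

Write $\bra\beta$ for evaluation at $\beta$. Write $\ket\beta$ for the element of $V$ that is supported on $\beta+N\ZZ$ and equals $1$ at $\beta$. A choice of $\beta$ gives a basis $\ket{\beta+k}$, $0\le k<N$. Locally in the coloring we can choose $\beta$ holomorphically, and holomorphy of linear maps always refers to these bases. Sums over $\beta$ run over representatives modulo $N$.

A negatively oriented point is assigned $V^*$. The pivot $K^{1-N}$ makes the category of finite-dimensional $\U$-modules pivotal, with caps and cups
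\begin{equation}\label{eq:cups}
\begin{aligned}
\ev^\uparrow(\bra\beta\otimes f)&=f(\beta), & \coev^\uparrow(1)&=\sum_\beta\ket\beta\otimes\bra\beta,\\
\ev^\downarrow(f\otimes\bra\beta)&=f(\beta+1-N), & \coev^\downarrow(1)&=\sum_\beta\bra\beta\otimes\ket{\beta+1-N}.
\end{aligned}
\end{equation}

\subsection{Crossings}

Let $\varphi$ and $\pft$ be the quantum dilogarithms of Appendix~\ref{sec:dilog}. Using \eqref{eq:zeta}, define functions of the six variables $\beta_1,\dots,\beta_4,\mu_1,\mu_2$ by
\begin{gather}
Q=\mu_1(\beta_3-\beta_1)+\mu_2(\beta_2-\beta_4)-\mu_1\mu_2,\notag\\
\Omega=\frac{\omega^{Q}}{N}\,\frac{\varphi(\zeta_\lN)\varphi(\zeta_\lS)}{\pft(\zeta_\lW)\varphi(\zeta_\lE)},\qquad
\overline\Omega=\frac{\omega^{-Q}}{N}\,\frac{\pft(\zeta_\lW)\varphi(\zeta_\lE)}{\pft(\zeta_\lN)\pft(\zeta_\lS)}.\label{eq:kernels}
\end{gather}
A positive crossing is assigned the map
\[
R\colon V_1\otimes V_2\to V_4\otimes V_3,\qquad (Rf)(\beta_4,\beta_3)=\sum_{\beta_1,\beta_2}\Omega\, f(\beta_1,\beta_2).
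\]
Every colored negative crossing is the inverse braid of a unique colored positive crossing. We keep the labels of the latter and assign the negative crossing the map $\overline R\colon V_4\otimes V_3\to V_1\otimes V_2$ with kernel $\overline\Omega$. Up to this relabeling, $\Omega$ and $\overline\Omega$ are the kernels $\Omega_N^\pm$ of \cite{M25}.

\begin{lemma}\label{lem:defined}
At an admissible crossing that is not pinched, adding $N$ to $\beta_1$, $\beta_2$, $\beta_3$, $\beta_4$, $\mu_1$, or $\mu_2$ multiplies $\Omega$ by, respectively,
\begin{equation}\label{eq:multipliers}
A_1^{-1},\quad A_2^{-1},\quad A_3,\quad A_4,\quad \tau_3/\tau_1,\quad \tau_4/\tau_2.
\end{equation}
It multiplies $\overline\Omega$ by the reciprocal. In particular $R$ and $\overline R$ are well defined. They extend holomorphically to all admissible colorings.
\end{lemma}

\begin{proof}
By \eqref{eq:quasi} the six factors for $\Omega$ are
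\begin{gather*}
\frac{1-z_\lN}{m_1(1-z_\lW)},\qquad \frac{m_2(1-z_\lW)}{1-z_\lS},\qquad \frac{m_1(1-z_\lS)}{1-z_\lE},\qquad \frac{1-z_\lE}{m_2(1-z_\lN)},\\
\frac{b_3(1-z_\lS)}{m_2b_1(1-z_\lW)},\qquad \frac{b_2(1-z_\lE)}{m_1b_4(1-z_\lS)},
\end{gather*}
and those for $\overline\Omega$ are their reciprocals. Lemmas~\ref{lem:shapes} and~\ref{lem:tau} turn this list into \eqref{eq:multipliers}.

At a pinched coloring each $\zeta_j$ is an integer, which we write as $Nr_j$. By \eqref{eq:orders} and Lemma~\ref{lem:shapes}, near this coloring $\Omega$ and $\overline\Omega$ are nonvanishing holomorphic functions times
\[
\kappa^{\,n-\lfloor r_\lN\rfloor-\lfloor r_\lS\rfloor}\quad\text{and}\quad \kappa^{\,\lceil r_\lN\rceil+\lceil r_\lS\rceil-n},\qquad\text{where } n=\lceil r_\lW\rceil+\lfloor r_\lE\rfloor.
\]
The integer $n$ differs from $r_\lW+r_\lE=r_\lN+r_\lS$ by less than $1$, so both exponents are nonnegative.
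\end{proof}

As in \cite{M25}, this extension is the value of $\qfunc$ at a pinched crossing. In the next lemma, a subscript on an operator gives the position of the tensor factor on which it acts. Thus $x_1$ acts on $V_1$ in $Rx_1$ and on $V_4$ in $x_1R$.

\begin{lemma}\label{lem:relations}
The map $R$ is a morphism of $\U$-modules, and
\begin{align}
R\eta_2&=(\eta_1x_2+E_2)R, & RE_1&=x_1E_2R,\label{eq:relE}\\
Ry_1^{-1}&=(F_1+x_1^{-1}y_2^{-1})R, & RF_2&=F_1x_2^{-1}R.\label{eq:relF}
\end{align}
\end{lemma}

\begin{proof}
We compare kernels as meromorphic functions of six variables; the pinched case follows by continuity. Since $\Omega$ depends only on differences of the $\beta_s$, the map $R$ commutes with $\Delta K=x_1x_2$.

Put $Y_s=\omega^{\beta_s}$, $p_s=\omega^{\mu_s}$ and $t_j=\omega^{\zeta_j}$, so that
\[
t_\lN=\frac{Y_4}{Y_1},\qquad t_\lW=\frac{Y_2}{p_1Y_1},\qquad t_\lS=\frac{p_2Y_2}{p_1Y_3},\qquad t_\lE=\frac{p_2Y_4}{Y_3}.
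\]
Let $[M]$ be the kernel of $M$ divided by $\Omega$. The kernel of $Rx_1$ is obtained by lowering $\beta_1$ by $1$. Those of $x_1R$ and $x_2R$ are obtained by raising $\beta_4$ and $\beta_3$, respectively. Hence \eqref{eq:recurrence} gives
\begin{align*}
[Rx_1]&=\frac{\omega p_1(1-t_\lW)}{1-\omega t_\lN}, & [x_1R]&=\frac{1-\omega t_\lE}{p_2(1-\omega t_\lN)},\\
[x_2R]&=\frac{p_1(1-t_\lS)}{1-t_\lE}, & [x_1x_2R]&=\frac{p_1(1-t_\lS)}{p_2(1-\omega t_\lN)}.
\end{align*}
The relations \eqref{eq:relE} follow from
\begin{gather*}
[(\eta_1x_2+E_2)R]=p_1Y_3-Y_3(1-t_\lE)[x_2R]=p_2Y_2=[R\eta_2],\\
[RE_1]=Y_1\bigl(p_1-\omega^{-1}[Rx_1]\bigr)=\frac{Y_2-\omega p_1Y_4}{1-\omega t_\lN},\\
[x_1E_2R]=Y_3\bigl(p_1[x_1R]-[x_1x_2R]\bigr)=\frac{Y_2-\omega p_1Y_4}{1-\omega t_\lN}.
\end{gather*}
Subtracting $Y_2$ from $[RE_1]$ leaves $-Y_4[Rx_1]$, so $R(E_1-y_2)=-y_1Rx_1$. Because $\Delta E=(E_1-y_2)x_2+\eta_2$, we obtain
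\[
R\,\Delta E=(-y_1x_1x_2+\eta_1x_2+E_2)R=\Delta E\,R.
\]

Finally, exchange $\mu_1$ with $\mu_2$ and substitute
\[
(\beta_1,\beta_2,\beta_3,\beta_4)\mapsto(-\beta_2-\mu_2,\,-\beta_1-\mu_1,\,-\beta_4-\mu_2,\,-\beta_3-\mu_1).
\]
This swaps $\zeta_\lN$ with $\zeta_\lS$ and fixes $\zeta_\lW$, $\zeta_\lE$ and $Q$, so it preserves $\Omega$. On operators it swaps the two tensor factors and exchanges $x\leftrightarrow x^{-1}$, $\eta\leftrightarrow y^{-1}$ and $E\leftrightarrow F$. It therefore turns \eqref{eq:relE} into \eqref{eq:relF}, and the relation for $\Delta E$ into the relation for $\Delta F$.
\end{proof}

\subsection{Tangle and link invariants}

A matrix computation in Section~\ref{sec:R2} shows that $\overline R=R^{-1}$, so $\overline R$ is also a module map. Given an admissibly colored diagram $D$, regard each crossing as a coupon labeled by $R$ or $\overline R$. The invariant $\qfunc(D)$ is the composite of these maps with the caps and cups \eqref{eq:cups}. In a pivotal category, the morphism represented by a planar diagram with coupons is unchanged by planar isotopy \cite[Chapter 2]{TV}. Hence $\qfunc(D)$ is a well-defined module map. It is holomorphic in the coloring by Lemma~\ref{lem:defined}.

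\begin{proposition}\label{prop:moves}
Consider moves between admissibly colored diagrams.
\begin{thmenum}
\item The four oriented second Reidemeister moves preserve $\qfunc$.
\item The braid move $\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$ on positive crossings preserves $\qfunc$.
\item Adding a positive kink on either side of a strand with log-meridian $\mu$ multiplies $\qfunc$ by $\omega^{\mu(\mu+1-N)}$.
\end{thmenum}
\end{proposition}

The proof occupies Section~\ref{sec:moves}. We combine the proposition with Reidemeister's theorem in the following standard form \cite{Tur,Pol}: every isotopy of oriented tangles is realized by planar isotopies, the moves just listed, and their inverses.

\begin{bigtheorem}\label{thm:tangles}
Let $D$ and $D'$ be admissibly colored tangle diagrams.
\begin{thmenum}
\item If $D$ and $D'$ are isotopic as framed colored tangles, then $\qfunc(D')=\qfunc(D)$. This invariant is a $\U$-module map. It takes composition of tangles to composition and disjoint union to tensor product.
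\item If $D'$ is obtained from $D$ by replacing the log-meridian $\mu_i$ of each component by $\mu_i+Nk_i$, with $k_i\in\ZZ$, then
\[
\qfunc(D')=\qfunc(D)\prod_i\ell_i^{2k_i}.
\]
\item If $D'$ is isotopic to $D$ with the framing of each component $i$ increased by $k_i$, then
\[
\qfunc(D')=\qfunc(D)\prod_i\omega^{k_i\mu_i(\mu_i+1-N)}.
\]
\end{thmenum}
\end{bigtheorem}

\begin{proof}
Functoriality holds by construction, and the invariance in (a) is the case $k=0$ of (c).

For (c), choose a sequence of moves $D=D_0,\dots,D_n=D'$ realizing the isotopy. The coloring $(\rho,u,\mu)$ propagates along the sequence, and each move leaves it unchanged outside the disc where the move occurs. The net number of kinks added to component $i$ is $k_i$. If every diagram in the sequence is admissible, the formula follows from Proposition~\ref{prop:moves}. In general, Lemma~\ref{lem:generic} shows that they are all admissible for the coloring $(\rho^h,u',\mu)$ when $(h,u')$ lies in a dense set. Let $(h,u')$ tend to $(1,u)$ in this set. Both sides of the formula are continuous at $(1,u)$ because $D$ and $D'$ are admissible.

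For (b), the shift changes neither the modules nor the caps and cups. By Lemmas~\ref{lem:defined} and~\ref{lem:tau}, each passage of component $i$ through a crossing contributes its weight to the power $k_i$. At pinched crossings this holds by continuity.
\end{proof}

\begin{remark}\label{rem:corrections}
In \cite{M25} the factor in (b) is printed as $\prod\ell_i^{-2k_i}$ with $k_i=\mu_i'-\mu_i$, and the power $k_i$ is omitted in (c). With the kernels and longitudes defined there, the exponents must be those above. Indeed, a positive kink multiplies $\ell^2$ by $m^2$, and its value $\omega^{\mu(\mu+1-N)}$ is multiplied by $m^2$ when $\mu$ increases by $N$. For the shifts in \eqref{eq:cups} we follow the pivot and the graphical rules of that paper.
\end{remark}

Now let $L$ be an oriented framed link with $c$ components and a distinguished component $L_0$. Let $(\rho,\mu)$ be a decorated representation with log-meridians. A \emph{cut presentation} is a diagram $D$ with one incoming and one outgoing end, whose closure is $L$ and whose open component is $L_0$. The two ends of $D$ receive the same color. By Lemma~\ref{lem:schur}, $\qfunc(D)$ is a scalar for each admissible coloring $(\rho^h,u,\mu)$.

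\begin{bigtheorem}\label{thm:links}
Denote this scalar by $\qinv(L,L_0;\rho,\mu)$.
\begin{thmenum}
\item It is independent of $h$, $u$ and $D$. It is therefore an isotopy invariant that depends on $\rho$ only up to conjugation.
\item It is holomorphic in $(\rho,\mu)$ and depends on $\mu$ as in Theorem~\ref{thm:tangles}(b). It thus defines a holomorphic section of a vector bundle of rank $N^c$ over the variety of decorated representations.
\end{thmenum}
\end{bigtheorem}

\begin{proof}
(a) Fix $D$ and write $S(h,u)$ for the scalar. It is holomorphic on the connected set of Lemma~\ref{lem:generic}. Given $(h,u)$ in this set, add a parallel strand with color $(k,[w],\nu)$ above $D$. Give the new top region the vector $k^{-1}u$, so that $D$ keeps its coloring. The value of this diagram is $S(h,u)$ times the identity.

Push the middle of the new strand down across $D$. The result consists of two crossings with a copy of $D$ between them. This copy has coloring $(\rho^{hk},k^{-1}u,\mu)$ if the strand passes over $D$, and $(\rho^h,k^{-1}u,\mu)$ if it passes under. The copy contributes a scalar, after which the two crossings cancel. By Theorem~\ref{thm:tangles},
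\begin{equation}\label{eq:gauge}
S(hk,k^{-1}u)=S(h,u)=S(h,k^{-1}u),
\end{equation}
provided the three diagrams are admissible. They are admissible when $k=1$ and $[w]$ is generic, hence for a dense set of colors in $\mathsf Q$. Since $\mathsf Q\to\slg$ is onto, continuity gives \eqref{eq:gauge} for all $k$ near $1$. The two variations in \eqref{eq:gauge} span the tangent space at $(h,u)$, so $dS=0$ and $S$ is constant.

A cut presentation is obtained from $(S^3,L)$ by deleting a small ball that meets $L$ in a trivial arc of $L_0$. Given two presentations, follow an isotopy between their closures by a slide along $L_0$, so that the resulting PL homeomorphism is the identity on the deleted ball. By the Alexander trick, its restriction to the complementary ball is isotopic to the identity relative to the boundary. The two framed tangles are therefore isotopic, and their decorated representations correspond up to conjugation. Theorem~\ref{thm:tangles}(a) and the constancy of $S$ complete the proof.

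(b) A single choice of $(h,u)$ is admissible throughout a neighborhood of any given $(\rho,\mu)$, which gives holomorphy. The dependence on $\mu$ follows from Theorem~\ref{thm:tangles}(b), and $\ell_i$ is the longitude eigenvalue by Lemma~\ref{lem:tau}. The fiber of the bundle at $\rho$ is the space of functions on $\mu+\ZZ^c$ with this quasi-periodicity.
\end{proof}

\section{The Reidemeister moves}\label{sec:moves}

It remains to prove Proposition~\ref{prop:moves}. For the second and third moves, the colorings with no pinched crossing are dense among the colorings of the local picture. By continuity it is enough to treat those.

\subsection{The second moves}\label{sec:R2}

For an invertible matrix $M$ write $M^\vee=(M^{\mathsf T})^{-1}$. This involution commutes with transposes and tensor products. Rescaling the rows or columns of $M$ rescales those of $M^\vee$ by the reciprocals. By Lemma~\ref{lem:inverse}, $\vee$ exchanges the $N\times N$ matrices
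\begin{equation}\label{eq:dual}
\varphi(\zeta+i-j)\quad\longleftrightarrow\quad\frac{1}{N\pft(\zeta+i-j)}.
\end{equation}
The exponential of a linear function of the $\beta_s$, such as $\omega^Q$, only rescales rows and columns.

View $\Omega$ as a matrix with rows $(\beta_4,\beta_3)$ and columns $(\beta_1,\beta_2)$. The factors at $\lE$ and $\lW$ rescale rows and columns, and those at $\lN$ and $\lS$ form a tensor product. Hence \eqref{eq:dual} gives $\Omega^\vee=\overline\Omega$, that is, $\overline R=R^{-1}$. This proves the two moves with parallel strands.

Up to planar isotopy, the two moves with antiparallel strands say that the following maps are mutually inverse:
\begin{align*}
(\ev^\uparrow\otimes1\otimes1)(1\otimes R\otimes1)(1\otimes1\otimes\coev^\uparrow)&\colon V_4^*\otimes V_1\to V_3\otimes V_2^*,\\
(1\otimes1\otimes\ev^\downarrow)(1\otimes\overline R\otimes1)(\coev^\downarrow\otimes1\otimes1)&\colon V_3\otimes V_2^*\to V_4^*\otimes V_1.
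\end{align*}
The first has entries $\Omega$, with rows $(\beta_3,\beta_2)$ and columns $(\beta_4,\beta_1)$. The second has entries $\overline\Omega$ with $1-N$ added to $\beta_2$ and $\beta_4$. This shift fixes $Q$ and replaces each $\zeta_j$ by $\zeta_j'=\zeta_j+1-N$. Note that
\begin{equation}\label{eq:shifted}
\pft(\zeta_j')=\omega^{(N-1)\zeta_j'}\varphi(\zeta_j).
\end{equation}
Now the factors at $\lS$ and $\lN$ rescale rows and columns, and those at $\lW$ and $\lE$ form a tensor product. Rewriting $\varphi(\zeta_\lE)$ by \eqref{eq:shifted} and applying \eqref{eq:dual}, we find
\[
\Omega^\vee=\frac{\omega^{-Q}}{N}\,\frac{\varphi(\zeta_\lW)\,\varphi(\zeta_\lE')\,\omega^{-(N-1)\zeta_\lE'}}{\varphi(\zeta_\lN)\varphi(\zeta_\lS)}
=\frac{\omega^{-Q}}{N}\,\frac{\pft(\zeta_\lW')\varphi(\zeta_\lE')}{\pft(\zeta_\lN')\pft(\zeta_\lS')}.
\]
The second equality uses $\zeta_\lN'+\zeta_\lS'=\zeta_\lW'+\zeta_\lE'$. The right side is the shifted $\overline\Omega$, as required.

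\subsection{The third move}

Let $R_1$ and $R_2$ denote the braiding on the upper two and lower two of three strands, with the colors determined by context. Put
\[
B=R_1R_2R_1,\qquad B'=R_2R_1R_2.
\]
These are invertible maps with the same source and target. They depend on the three incoming colors and the top vector. Let $\mathcal O\subset\mathsf Q^3\times\CC^2$ be the set where both diagrams are admissible and have no pinched crossing. It is the complement of a proper analytic subset, so it is connected.

\begin{lemma}\label{lem:scalar}
There is a holomorphic function $\Upsilon\colon\mathcal O\to\CC^\times$ such that $B=\Upsilon B'$.
\end{lemma}

\begin{proof}
Two applications of Lemma~\ref{lem:relations} give $R_2R_1X=X'R_2R_1$ for the pairs
\[
(X,X')=\bigl(y_1^{-1},\ \Delta F\otimes1+\Delta K^{-1}\otimes y^{-1}\bigr),\qquad \bigl(E_1,\ \Delta K\otimes E\bigr).
\]
Here $X$ passes through $R_2$ because it acts on the first factor, and $X'$ passes through $R_1$ because $R$ is a module map. Hence $BX=X'B$ and $B'X=X'B'$, so $C=(B')^{-1}B$ commutes with $X$. Likewise $R_1R_2X=X'R_1R_2$ for
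\[
(X,X')=\bigl(\eta_3,\ \eta\otimes\Delta K+1\otimes\Delta E\bigr),\qquad \bigl(F_3,\ F\otimes\Delta K^{-1}\bigr),
\]
and the same argument applies with $R_1$ and $R_2$ exchanged.

Thus $C$ commutes with $y_1$, $E_1$, $y_3$ and $F_3$. By Lemma~\ref{lem:schur}, $C=1\otimes C'\otimes1$. Being a module map, $C$ also commutes with $x_1x_2x_3$ and $E_1x_2x_3+E_2x_3+E_3$. So $C'$ commutes with $x$ and $E$, and it is a scalar.
\end{proof}

To show that $\Upsilon$ is constant we work locally. Choose the logarithms $\beta_s$ and the incoming vectors $v_s$ holomorphically, and transport the vectors as in Lemma~\ref{lem:tau}. To each segment attach the $1$-form
\[
\theta_s=\beta_s\,\dlog A_s+\Bigl(\mu_s-\frac{N-1}{2}\Bigr)\dlog\tau_s.
\]

\begin{lemma}\label{lem:det}
At a positive crossing that is not pinched, the matrix of $R$ in the bases $\ket{\beta_s+k_s}$, $0\le k_s<N$, satisfies
\[
\dlog\det R=N(\theta_3+\theta_4-\theta_1-\theta_2).
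\]
\end{lemma}

\begin{proof}
As in Section~\ref{sec:R2}, the matrix of $R$ is the tensor product of the matrices $\varphi(\zeta_\lN+k_4-k_1)$ and $\varphi(\zeta_\lS+k_2-k_3)$, with rows and columns rescaled. The contributions of $\omega^{\mu_1(k_3-k_1)+\mu_2(k_2-k_4)}$ from rows and columns cancel in the determinant. With $P(\zeta)=\prod_{k=0}^{N-1}\varphi(\zeta+k)$, Lemma~\ref{lem:vandermonde} gives
\[
\det R=\mathrm{const}\cdot G^N H^{\binom N2},
\]
where
\[
G=e^{2\pi\ii Q}\frac{P(\zeta_\lN)P(\zeta_\lS)}{P(\zeta_\lW)P(\zeta_\lE)},\qquad H=\frac{z_\lN z_\lS(1-z_\lW)}{z_\lW^2(1-z_\lE)}.
\]
Since $z_\lN z_\lS=z_\lW z_\lE$, Lemmas~\ref{lem:shapes} and~\ref{lem:tau} give
\begin{equation}\label{eq:H}
H=\frac{a_\lW b_1b_4}{a_\lE b_2b_3}=\frac{\tau_1\tau_2}{\tau_3\tau_4}.
\end{equation}

Let $f$ be a function of the six variables $\beta_1,\dots,\beta_4,\mu_1,\mu_2$. For each variable $t$, let $M_t(f)$ be the factor by which $f$ is multiplied when $t$ increases by $1$. Consider the identity
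\[
\dlog f=\sum_t t\,\dlog M_t(f).
\]
It holds for $f=e^{2\pi\ii tt'}$ when $t,t'$ are distinct variables. By Lemma~\ref{lem:derivative} it holds for $f=P(\zeta)$ when $\zeta$ is an integer linear combination of the variables. It is preserved by products and quotients, so it holds for $G$.

By \eqref{eq:quasi}, $P$ changes under a shift by $1$ exactly as $\varphi$ and $\pft$ do under a shift by $N$. The same is true of $e^{2\pi\ii Q}$ and $\omega^Q$. On the space of colorings the factors $M_t(G)$ are therefore those listed in \eqref{eq:multipliers}, and
\begin{align*}
\dlog G={}&\beta_3\,\dlog A_3+\beta_4\,\dlog A_4-\beta_1\,\dlog A_1-\beta_2\,\dlog A_2\\
&+\mu_1\,\dlog(\tau_3/\tau_1)+\mu_2\,\dlog(\tau_4/\tau_2).
\end{align*}
Together with \eqref{eq:H}, this is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moves}(b)]
Use the same boundary logarithms and the same incoming vectors $v_1,v_2,v_3$ in both diagrams. The outgoing vectors also agree: from top to bottom they are $v_3g_2g_1$, $v_2g_1$ and $v_1$. Each $R_i$ has determinant $(\det R)^N$. When we add Lemma~\ref{lem:det} over the three crossings, each internal segment occurs once with each sign. Hence
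\[
\dlog\det B=N^2\Bigl(\sum_{s\text{ outgoing}}\theta_s-\sum_{s\text{ incoming}}\theta_s\Bigr)=\dlog\det B'.
\]
Since $\det B=\Upsilon^{N^3}\det B'$, we get $d\Upsilon=0$. Thus $\Upsilon$ is constant on $\mathcal O$.

To evaluate it, give the strands the colors $(1,[v_i],0)$ with three distinct generic lines $[v_i]$, and choose $u$ generically. This is a point of $\mathcal O$. All regions have the same vector, so every $A_s=1$ and we may take $\beta_s$ constant along each strand. At any crossing $Q=0$ and the four $\zeta_j$ have a common value $\zeta$. The constant function $1$ lies in $V_1\otimes V_2$, and
\[
(R1)(\beta_4+k_4,\beta_3+k_3)=\sum_{k_2}\frac{\varphi(\zeta+k_2-k_3)}{\varphi(\zeta+k_4-k_3)}\sum_{k_1}\frac{\varphi(\zeta+k_4-k_1)}{N\pft(\zeta+k_2-k_1)}=1,
\]
because the inner sum is $\delta_{k_2k_4}$ by Lemma~\ref{lem:inverse}. So $B1=1=B'1$, and $\Upsilon=1$.
\end{proof}

\subsection{The first moves}

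A kink is a module endomorphism of $V$, hence a scalar by Lemma~\ref{lem:schur}. It suffices to compute one diagonal entry. The crossing is pinched and has $\mu_1=\mu_2=\mu$, so all $\zeta_j$ are integers.

By \eqref{eq:cups}, for a loop below the strand we sum $\Omega$ over $\beta_2$, with $\beta_4=\beta_1$ and $\beta_3=\beta_2+1-N$. For a loop above the strand we sum over $\beta_4$, with $\beta_3=\beta_2$ and $\beta_1=\beta_4+1-N$. In both cases $\{\zeta_\lN,\zeta_\lS\}=\{0,N-1\}$, and we can index the sum by $n=\zeta_\lW\in\{0,\dots,N-1\}$. Then $\zeta_\lE=N-1-n$ and $Q=\mu(\mu+1-N+2n)$. By \eqref{eq:orders}, $\Omega$ is holomorphic at these points of $\CC^6$, so the pinched limit is its value there. The scalar is
\[
\frac1N\sum_{n=0}^{N-1}\frac{\varphi(0)\varphi(N-1)}{\pft(n)\varphi(N-1-n)}\,\omega^{\mu(\mu+1-N+2n)}.
\]
Only $n=0$ contributes, since $\pft$ has poles at $1,\dots,N-1$. Finally $\varphi(0)/\pft(0)=\prod_{l=1}^{N-1}(1-\omega^l)=N$, so the scalar is $\omega^{\mu(\mu+1-N)}$. This completes the proof of Proposition~\ref{prop:moves}.

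\appendix

\section{Dilogarithms}\label{sec:dilog}

For $-1<\operatorname{Re}\zeta<N$ and small $\epsilon>0$, Faddeev's quantum dilogarithm in the normalization of \cite{M25} is
\[
\varphi(\zeta)=\exp\int_{\mathbb R+\ii\epsilon}\frac{e^{(2\zeta+1-N)w/N}}{4\sinh(w)\sinh(w/N)}\,\frac{dw}{w}.
\]
It is holomorphic and nonzero on this strip. It satisfies the first functional equation below \cite[Section 6]{FKV}, which extends it meromorphically to $\CC$. We put $\pft(\zeta)=\omega^{(N-1)\zeta}\varphi(\zeta+N-1)$, so that
\begin{equation}\label{eq:recurrence}
\varphi(\zeta+1)=\frac{\varphi(\zeta)}{1-\omega^{\zeta+1}},\qquad \pft(\zeta+1)=\frac{\pft(\zeta)}{\omega(1-\omega^\zeta)}.
\end{equation}
Write $z=e^{2\pi\ii\zeta}$ and $P(\zeta)=\prod_{k=0}^{N-1}\varphi(\zeta+k)$. Iterating \eqref{eq:recurrence} gives
\begin{equation}\label{eq:quasi}
\frac{\varphi(\zeta+N)}{\varphi(\zeta)}=\frac{\pft(\zeta+N)}{\pft(\zeta)}=\frac{P(\zeta+1)}{P(\zeta)}=\frac1{1-z}.
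\end{equation}
Shifting $\zeta$ into the strip by \eqref{eq:quasi} shows that $\varphi$ and $\pft$ have no zeros or poles outside $\ZZ$. It also shows that near an integer $n$,
\begin{equation}\label{eq:orders}
(1-z)^{\lfloor n/N\rfloor}\varphi(\zeta)\ \text{ and }\ (1-z)^{\lceil n/N\rceil}\pft(\zeta)\ \text{ are holomorphic and nonzero.}
\end{equation}
In the following lemmas $\zeta\notin\ZZ$, and $i,j$ range over $0,\dots,N-1$.

\begin{lemma}\label{lem:inverse}
The matrix with entries $1/\bigl(N\pft(\zeta+i-j)\bigr)$ is the inverse transpose of the matrix with entries $\varphi(\zeta+i-j)$.
\end{lemma}

\begin{proof}
We must show that for $|r|<N$ the average of $\varphi(\xi)/\pft(\xi-r)$ over $N$ consecutive points $\xi\in\zeta+\ZZ$ is $\delta_{r0}$. By \eqref{eq:quasi} we may assume $0\le r<N$. With $Y=\omega^\xi$,
\[
\frac{\varphi(\xi)}{\pft(\xi-r)}=\omega^{-r}Y^{1-N}\prod_{l=1}^{N-1-r}(1-\omega^lY).
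\]
The exponents of $Y$ lie between $1-N$ and $-r$, so the average is the constant term. This is $0$ for $r>0$, and it is $\prod_{l=1}^{N-1}(-\omega^l)=1$ for $r=0$.
\end{proof}

\begin{lemma}\label{lem:vandermonde}
There is a nonzero constant $c_N$ such that
\[
\det\bigl(\varphi(\zeta+i-j)\bigr)_{i,j}=c_N\,\omega^{\binom N2\zeta}P(\zeta).
\]
Moreover,
\[
\prod_{i,j}\varphi(\zeta+i-j)=P(\zeta)^N(1-z)^{\binom N2},\qquad \prod_{i,j}\pft(\zeta+i-j)=P(\zeta)^N\Bigl(\frac{z^2}{1-z}\Bigr)^{\binom N2}.
\]
\end{lemma}

\begin{proof}
The ratio $\varphi(\zeta+i-j)/\varphi(\zeta+i)=\prod_{l=0}^{j-1}(1-\omega^{-l}\omega^{\zeta+i})$ is a polynomial of degree $j$ in $\omega^{\zeta+i}$ with constant coefficients. The determinant is therefore a nonzero constant times $P(\zeta)$ times the Vandermonde determinant of the numbers $\omega^{\zeta+i}$. The two products equal $\prod_jP(\zeta-j)$ and $z^{N(N-1)}\prod_jP(\zeta+j)$, and \eqref{eq:quasi} evaluates them.
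\end{proof}

\begin{lemma}\label{lem:derivative}
We have $\dlog P(\zeta)=-\zeta\,\dlog(1-z)$.
\end{lemma}

\begin{proof}
By analytic continuation we may assume $|\operatorname{Re}\zeta|<1$. Add the integrals defining $\log\varphi(\zeta+k)$, using $\sum_{k=0}^{N-1}e^{(2k+1-N)w/N}=\sinh(w)/\sinh(w/N)$. After substituting $w=Nt$ and differentiating, we get
\[
\frac{P'(\zeta)}{P(\zeta)}=\int_{\mathbb R+\ii\epsilon}\frac{e^{2\zeta t}}{2\sinh^2t}\,dt.
\]
Moving the contour up by $\pi\ii$ multiplies the integral by $z$ and crosses one pole, at $t=\pi\ii$, with residue $\zeta z$. Hence $(1-z)P'/P=2\pi\ii\,\zeta z$, which is the claim.
\end{proof}

\end{document}
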